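# Integrability of the periodic Cauchy problem for all Adler–Bobenko–Suris equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold and Izosimov proved that the Cauchy problem for the harmonic cross-ratio equation with translational monodromy is Liouville integrable. They asked for an extension to the Adler–Bobenko–Suris (ABS) list, in particular to the elliptic equation Q4. We treat every ABS equation, every period $(T_1,T_2)\in\mathbb Z_{>0}^2$ with $n=T_1+T_2\ge3$, and all admissible periodic parameters. For even $n$, the Q4 Cauchy problem is a Liouville integrable symplectic map. For odd $n$ it is integrable in the presymplectic sense, and we show that the Poisson version fails for $n=3$. We also extend the Arnold–Izosimov theorems to cross-ratios $\alpha_i/\beta_j$, to arbitrary Möbius monodromy including closed polygons, and to non-orthogonal circle patterns.

## 1. Introduction

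### Setting

Fix $\mathbf T=(T_1,T_2)\in\mathbb Z_{>0}^2$ with $n=T_1+T_2\ge3$, and put
$$m=\lfloor n/2\rfloor,\qquad g=\lfloor (n-1)/2\rfloor .$$
Consider an ABS equation (the list is in §2)
$$Q(x_{i,j},x_{i+1,j},x_{i,j+1},x_{i+1,j+1};\alpha_i,\beta_j)=0,\qquad \alpha_{i+T_1}=\alpha_i,\quad \beta_{j+T_2}=\beta_j .$$
We assume that every pair $(\alpha_i,\beta_j)$ is admissible, a nondegeneracy condition defined in §2. Constant parameters are allowed.

Cauchy data are the values $x_i$ along a $\mathbf T$-periodic up-right lattice path, called a *zigzag*. Let $\gamma_i$ be the parameter on its edge $(i,i+1)$. A *flip* at a corner $j$ replaces $x_j$ by the value at the opposite vertex of the square and exchanges $\gamma_{j-1}$ and $\gamma_j$, in every period.

If $\mathbf s\in\mathbb Z^2$ preserves the parameters, its *solution map* sends the data on a zigzag $\zeta$ to the data on $\zeta+\mathbf s$. This map is a composition of flips and a shift of indices. One can always take $\mathbf s=(T_1,0)$, and for constant parameters any $\mathbf s$ is allowed.

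A birational Poisson map of an $N$-dimensional variety with a bracket of rank $2r$ is *Liouville integrable* if it has $N-r$ independent commuting rational first integrals.

### Previous results

Adler, Bobenko and Suris [1] found invariant closed two-forms for their equations. The staircase method gives first integrals [2], but does not by itself give their involutivity or independence.

Involutivity or complete integrability has been proved for special families of reductions of KdV, modified KdV and sine-Gordon type [3, 4, 5]. Kouloukas and Tran [6] treated the ABS list for the single period $(2,2)$. For the cross-ratio equation, horizontal periods are treated in [7], and Stiegler [8] studied the flip dynamics and its conserved quantities.

For arbitrary $\mathbf T$, the strongest result I know is that of Arnold and Izosimov [9]. They prove Liouville integrability for cross-ratio $-1$ with translational monodromy, and for orthogonal circle patterns with $T_1=T_2$. They list as open the other ABS equations, cross-ratios $\alpha_i/\beta_j$, other intersection angles, and periodic maps modulo $\mathrm{PGL}_2$. They also note that it is unknown whether the integrals commute with respect to the two-form of [1].

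### New results

Let $h$ be the edge biquadratic of the equation (§2). On the space of periodic data, $x_{i+n}=x_i$, put
$$h_i=h(x_i,x_{i+1};\gamma_i),\qquad \omega=\sum_{i=1}^n\frac{dx_i\wedge dx_{i+1}}{h_i}.$$

**Theorem A.** *Let $Q$ be any ABS equation. The form $\omega$ has generic rank $2r$, where $r=m$, except that $r=m-1$ for H1 and H3$^0$ with $n$ even. There are independent rational functions $F_1,\dots,F_r$ and generically independent rational vector fields $X_1,\dots,X_{n-r}$ such that:*

1. *$\iota_{X_k}\omega=dF_k$ for $k\le r$, and the remaining fields span $\ker\omega$;*
2. *$X_kF_l=0$ and $[X_k,X_l]=0$ for all $k,l$;*
3. *every solution map preserves $\omega$, the $F_k$ and $X_1,\dots,X_r$, and preserves the remaining fields up to sign.*

*In particular, for even $n$ and every ABS equation other than H1 and H3$^0$, all solution maps are Liouville integrable symplectic maps.*

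In every case, the generic level sets of the integrals carry a full frame of commuting fields. For H1 and H3$^0$, the kernel of $\omega$ is generated by translations or scalings, and the quotient by these is Liouville integrable for every $n$.

Next consider the cross-ratio equation Q1$^0$,
$$[x_{i,j},x_{i+1,j},x_{i+1,j+1},x_{i,j+1}]=\alpha_i/\beta_j .$$
Every Möbius monodromy is conjugate to an affine one, $x_{i+n}=\rho x_i+\Delta$. Put $z_i=x_{i+1}-x_i$ and $y_i=z_i/z_{i-1}$. Data with multiplier $\rho$, modulo affine maps, form the space
$$\mathcal Y_\rho=\{y\in(\mathbb C^\times)^n: y_1\cdots y_n=\rho\}.$$
As in [9], use the cyclic bracket $\{y_i,y_{i+1}\}=y_iy_{i+1}$, in which non-adjacent coordinates commute. Define
$$\Theta(t)=\sum_k\Theta_kt^k=\operatorname{tr}(Y_1\cdots Y_n),\qquad Y_i=\begin{pmatrix}1&\gamma_{i-1}y_it\\1&y_i\end{pmatrix}.$$

**Theorem B.**

*(a) For every $\rho\ne0$, the solution maps on $\mathcal Y_\rho$ are Liouville integrable, with integrals $\Theta_1,\dots,\Theta_m$. Moreover, $\Theta_1,\dots,\Theta_g$ are independent on every symplectic leaf.*

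*(b) For $n\ge4$, the space $\mathcal M_{0,n}$ of periodic data modulo $\mathrm{PGL}_2$ has an invariant Poisson structure of rank $2g-2$. The solution maps on it are Liouville integrable, with integrals $\Theta_2,\dots,\Theta_m$.*

The main theorem of [9] corresponds to the case $\rho=1$, $\alpha_i=1$, $\beta_j=-1$ of (a).

Now let $n$ be even and $|\alpha_i|=|\beta_j|=1$. Call the lattice points with even coordinate sum *centres*. A *circle pattern* is a solution of the cross-ratio equation in which the four edges at each centre have equal length. Its faces are kites, and neighbouring circles meet at angles $\theta$ with $e^{\pm2\sqrt{-1}\theta}=\alpha_i/\beta_j$.

**Theorem C.** *Modulo affine maps, the Cauchy data of circle patterns with affine monodromy are foliated by real symplectic manifolds of dimension $n-2$. Every solution map that sends centres to centres preserves each of these manifolds and is Liouville integrable on it.*

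Finally, the presymplectic formulation of Theorem A cannot be avoided in general.

**Proposition D.** *Take Q4 with period $(2,1)$ and very general constant $\alpha,\beta$. No solution map with $\mathbf s\notin\mathbb Z\mathbf T$ has two independent rational first integrals. Hence none is Liouville integrable for any Poisson structure on the space of Cauchy data.*

I do not treat periodic circle patterns modulo $\mathrm{PGL}_2$, or the comparison with Lam's symplectic form. Both questions are also raised in [9].

### Method

We realize the Hamiltonian fields as derivatives of commuting Bäcklund transformations. This is in the spirit of the spectrality property of Kuznetsov and Sklyanin [10]. The fields have the shape of the known Volterra-type symmetries [11], taken in the Bäcklund direction. The kernel field comes from Adler's Bäcklund transformation for the Krichever–Novikov equation [12]. Independence is proved by degenerating to singular data, of the kind studied in [13, 14].

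## 2. The equations

The equations of type Q are
$$Q=s(\alpha)(xu+vw)-s(\beta)(xv+uw)-s(\alpha-\beta)(xw+uv)+cE,$$
where $c=s(\alpha)s(\beta)s(\alpha-\beta)$ and $s$, $E$ are as follows.

| | $s(\alpha)$ | $E$ | $s(\alpha)\,h(x,u;\alpha)$ |
|---|---|---|---|
| Q1$^\delta$ | $\alpha$ | $\delta$ | $(x-u)^2-\delta\alpha^2$ |
| Q2 | $\alpha$ | $x+u+v+w-\alpha^2+\alpha\beta-\beta^2$ | $(x-u)^2-2\alpha^2(x+u)+\alpha^4$ |
| Q3$^\delta$ | $\sin\alpha$ | $\delta$ | $x^2+u^2-2xu\cos\alpha-\delta\sin^2\alpha$ |
| Q4 | $\operatorname{sn}\alpha$ | $1+\kappa^2xuvw$ | $x^2+u^2-2xu\operatorname{cn}\alpha\operatorname{dn}\alpha-\operatorname{sn}^2\alpha\,(1+\kappa^2x^2u^2)$ |

Here $\delta\in\{0,1\}$, and Q4 is in Jacobi form [13, 15], with modulus $\kappa$ satisfying $\kappa^2\ne0,1$. The equations of type H are:

| | $Q$ | $c$ | $h$ |
|---|---|---|---|
| H1 | $(x-w)(u-v)+\beta-\alpha$ | $\alpha-\beta$ | $1$ |
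| H2 | $(x-w)(u-v)+(\beta-\alpha)(x+u+v+w+\alpha+\beta)$ | $2(\alpha-\beta)$ | $x+u+\alpha$ |
| H3$^\delta$ | $\alpha(xu+vw)-\beta(xv+uw)+\delta(\alpha^2-\beta^2)$ | $\beta^2-\alpha^2$ | $xu+\delta\alpha$ |

Equation A1$^\delta$ is obtained from Q1$^\delta$ by applying $\sigma(u)=-u$ to $u$ and $v$. Equation A2 is obtained from Q3$^0$ by applying $\sigma(u)=1/u$ to $u$ and $v$ and multiplying by $uv$. Their biquadratics are $h(x,-u)$ and $u^2h(x,1/u)$ respectively, and $c$ changes sign.

A pair $(\alpha,\beta)$ is *admissible* if the coefficients of $Q$ are finite and $c\ne0$. For H3 we also require $\alpha\beta\ne0$. We use five properties.

- **(P1)** $Q(x,u,v,w;\alpha,\beta)=Q(u,x,w,v;\alpha,\beta)=-Q(x,v,u,w;\beta,\alpha)$.
- **(P2)** $Q_vQ_w-QQ_{vw}=c(\alpha,\beta)\,h(x,u;\alpha)$, and $c$ is antisymmetric.
- **(P3)** The biquadratic $Q_uQ_v-QQ_{uv}$ in $(x,w)$ vanishes on no line $w=\text{const}$ of $\mathbb P^1\times\mathbb P^1$.
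- **(P4)** For generic $\lambda$, we have $Q(x,u,v,w;\lambda,\lambda)=e(\lambda)(x-w)(u-v)$ with $e(\lambda)\ne0$, and $\partial_\beta c(\lambda,\lambda)\ne0$.

These follow from the tables. For (P3), the biquadratic is proportional to $h(x,w;\alpha-\beta)$ in types Q and A, with $h$ taken from the first table. For H1, H2 and H3 it is proportional to $(x-w)^2$, $(x-w)^2-(\alpha-\beta)^2$ and $(\alpha x-\beta w)(\alpha w-\beta x)$ respectively. By (P3), flips are birational.

Define the matrix $L=L(x,u;\alpha,\lambda)$ by
$$Q(x,u,v,w;\alpha,\lambda)=(-1,w)\,L\,(v,1)^{\mathsf T}.$$
Then $\det L=-c(\alpha,\lambda)h(x,u;\alpha)$. If $L$ is invertible, $Q=0$ says that the Möbius map $L$ sends $v$ to $w$. The last property is three-dimensional consistency [1, Theorem 1].

- **(P5)** Suppose that $Q(x,u,v,w;\alpha,\beta)=0$, that the four edge biquadratics are nonzero, and that $\alpha,\beta,\lambda$ are pairwise admissible. Then
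$$L(u,w;\beta,\lambda)L(x,u;\alpha,\lambda)=L(v,w;\alpha,\lambda)L(x,v;\beta,\lambda)\quad\text{in }\mathrm{PGL}_2 .$$
Moreover, any point $\hat x$ and its images $\hat u,\hat v,\hat w$ under these maps satisfy $Q(\hat x,\hat u,\hat v,\hat w;\alpha,\beta)=0$.

By (P1) and (P2), on $Q=0$ we have
$$\begin{aligned}Q_vQ_w&=c\,h(x,u;\alpha),& Q_xQ_u&=c\,h(v,w;\alpha),\\ Q_uQ_w&=-c\,h(x,v;\beta),& Q_xQ_v&=-c\,h(u,w;\beta).\end{aligned}\tag{1}$$
In particular, omitting parameters,
$$h(x,u)\,h(v,w)=h(x,v)\,h(u,w).\tag{2}$$

Put $D=h_1\cdots h_n$. For odd $n$, the equations $K_iK_{i+1}=h_i$ define a vector field $K=\sum K_i\partial_{x_i}$ up to sign:
$$K_i=\sqrt D\,/\,(h_{i+1}h_{i+3}\cdots h_{i+n-2}).$$

**Lemma 1.** *The form $\omega$ is preserved by flips and has the rank stated in Theorem A. For odd $n$, its kernel is spanned by $K$, and flips preserve $\pm K$.*

*Proof.* By (1), on $Q=0$,
$$\frac{dx\wedge du}{h(x,u)}+\frac{du\wedge dw}{h(u,w)}-\frac{dx\wedge dv}{h(x,v)}-\frac{dv\wedge dw}{h(v,w)}=\frac{c\,(Q_xdx+Q_wdw)\wedge(Q_udu+Q_vdv)}{Q_xQ_uQ_vQ_w}.$$
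The right side vanishes because $dQ=0$. This proves invariance.

A vector $U$ lies in $\ker\omega$ exactly when $U_{i+1}/h_i=U_{i-1}/h_{i-1}$ for all $i$. For odd $n$, the solutions are the multiples of $K$. For even $n$, the kernel is two-dimensional if $\prod h_{2k-1}=\prod h_{2k}$, and zero otherwise. If this equality holds identically, applying $\partial_{x_1}\partial_{x_2}\log$ shows that $h_1$ is a product of functions of one variable. That happens only for H1 and H3$^0$, where the equality does hold.

Finally, take numbers $K_x,K_u,K_v,K_w$ whose products along three edges of a square equal the corresponding biquadratics. By (2), the same holds on the fourth edge. By (1),
$$Q_xK_x+Q_wK_w=0=Q_uK_u+Q_vK_v.\tag{3}$$
So this vector is tangent to $Q=0$, which proves that flips preserve $\pm K$. ∎

## 3. Involutivity

Put $L_i=L(x_i,x_{i+1};\gamma_i,\lambda)$, $M=L_n\cdots L_1$ and $\tau(x,\lambda)=\operatorname{tr}M$. By (P5), the rational function
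$$I_\lambda=\frac{\tau^2}{\det M}=\mathrm{const}(\lambda)\,\frac{\tau(x,\lambda)^2}{D}$$
is preserved by flips and by shifts of indices. In this section, the spectral parameters $\lambda,\nu$ are generic, and we assume that $I_\lambda$ is a nonconstant function of $x$.

A *$\lambda$-transform* of $x$ is an $n$-periodic sequence $v$ with $v_{i+1}=L_iv_i$. Its *multiplier* is the derivative of the Möbius map $M$ at its fixed point $v_1$. For generic $x$ there are exactly two transforms $v^\pm$. They have distinct multipliers $\mu^{\pm1}$, and $I_\lambda=\mu+2+\mu^{-1}$.

Fix a local holomorphic branch of $\mu$ as a function of $I$. Write $B^\pm_\lambda(x)$ for the transform with multiplier $\mu(I_\lambda(x))^{\pm1}$. All formulas in this section are covariant under a common Möbius change of variables, so we may assume locally that all points involved are finite.

By (1), the function $w=L(x,u;\alpha,\lambda)v$ satisfies
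$$\frac{\partial w}{\partial x}=\frac{h(u,w;\lambda)}{h(x,u;\alpha)},\qquad \frac{\partial w}{\partial u}=-\frac{\partial w}{\partial v}\,\frac{h(x,v;\lambda)}{h(x,u;\alpha)}.\tag{4}$$

**Lemma 2.** *For generic $x$, all $h(x_i,v_i^\pm;\lambda)$ are nonzero.*

*Proof.* Suppose that $h(x_0,v_0;\lambda)=0$ on an open set, for a holomorphic branch $v$. Then $v_0$ depends only on $x_0$. By (4), so does $v_1$.

Since $n\ge3$, the variable $x_1$ enters the identity $v_0=L_{n-1}\cdots L_1v_1$ only through $L_1$. Differentiating in $x_1$ and using (4) gives $h(x_2,v_2;\lambda)=0$. The argument of the first paragraph, in the reverse direction, now shows that $v_1$ depends only on $x_2$. Hence $v_1$ is a constant $b$.

Thus $Q(x_0,x_1,v_0(x_0),b)=0$ for all $x_0,x_1$. So the bi-affine form $(u,v)\mapsto Q(x,u,v,b)$ is degenerate for every $x$. This contradicts (P3). ∎

For a quadratic polynomial $p(v)=p_0+p_1v+p_2v^2$, let
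$$p[v,v']=p_0+\tfrac12p_1(v+v')+p_2vv'$$
be its polarization. Write $h[x;v,v']$ for the polarization of $h(x,\cdot\,;\lambda)$, and define
$$R_\lambda=\sum_iR_i\,\partial_{x_i},\qquad R_i=\frac{h[x_i;v_i^+,v_i^-]}{v_i^+-v_i^-}.$$

**Lemma 3.** $d\log\mu=2\,\iota_{R_\lambda}\omega$.

*Proof.* Compose a Möbius map having fixed points $v^\pm$ with the time-$\varepsilon$ flow of $p(v)\partial_v$. The logarithm of the multiplier at $v^+$ changes by
$$-2\varepsilon\,\frac{p[v^+,v^-]}{v^+-v^-}+O(\varepsilon^2).$$
Indeed, this expression is Möbius invariant, and for $v^+=0$, $v^-=\infty$ it gives the correct value $\varepsilon p_1$.

By (4), varying $L_i$ inserts the field $h(x_{i+1},v;\lambda)\partial_v$ at site $i+1$, with coefficient $dx_i/h_i$. It also inserts $h(x_i,v;\lambda)\partial_v$ at site $i$, with coefficient $-dx_{i+1}/h_i$. Therefore
$$d\log\mu=2\sum_i\frac{R_i\,dx_{i+1}-R_{i+1}\,dx_i}{h_i}=2\,\iota_{R_\lambda}\omega.\qquad∎$$

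**Lemma 4.** *Near generic points, and for any choice of branches, the following hold.*

*(a) $B_\lambda^-B_\lambda^+=\mathrm{id}$.*

*(b) $B_\lambda$ preserves every $I_\nu$ and commutes with flips.*

*(c) If $(\lambda,\nu)$ is admissible, then $B_\nu B_\lambda=B_\lambda B_\nu$, and*
$$Q\big(x_i,(B_\lambda x)_i,(B_\nu x)_i,(B_\nu B_\lambda x)_i;\lambda,\nu\big)=0 .$$

*(d) For odd $n$, $B_\lambda$ preserves $\pm K$.*

*Proof.* Let $v=B_\lambda x$ and $e_i=h(x_i,v_i;\lambda)$. By Lemma 2 and (2), all $e_i$ and all $h(v_i,v_{i+1};\gamma_i)$ are nonzero.

(a) By (P1), $x$ is a $\lambda$-transform of $v$. By (1), the product of the two multipliers is
$$\prod_i\frac{Q_xQ_v}{Q_uQ_w}=\prod_i\frac{e_{i+1}}{e_i}=1 .$$
This proves (a). In particular, $B_\lambda$ is locally biholomorphic, so any finite composition of such maps can be evaluated at generic points.

(b), (c) Put $G_i=L(x_i,v_i;\lambda,\nu)$. By (P5),
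$$L(v_i,v_{i+1};\gamma_i,\nu)\,G_i=G_{i+1}\,L(x_i,x_{i+1};\gamma_i,\nu)\quad\text{in }\mathrm{PGL}_2.$$
Hence $I_\nu(v)=I_\nu(x)$. If $v'=B_\nu x$, then $w_i=G_iv'_i$ is a $\nu$-transform of $v$ with the same multiplier as $v'$. So $w=B_\nu B_\lambda x$, and $w$ is determined by $Q(x_i,v_i,v_i',w_i;\lambda,\nu)=0$. This equation is symmetric under $(v,\lambda)\leftrightarrow(v',\nu)$, which proves (c).

By (P5), a flip of $x$ at $j$ does not change the Möbius map $L_jL_{j-1}$. So it changes neither the multiplier nor $v_i$ for $i\ne j$. By the last part of (P5), it changes $v_j$ by a flip.

(d) Put $\hat K_i=e_i/K_i$. By (2), $\hat K_i\hat K_{i+1}=h(v_i,v_{i+1};\gamma_i)$. By (3), $(K,\hat K)$ solves the linearized equations of the transform. Since $\mu\ne1$, the periodic solution for given $K$ is unique. Hence $dB_\lambda(K)=\hat K$. ∎

**Proposition 5.** *Flips preserve $R_\lambda$. Moreover $R_\lambda I_\nu=0$ and $[R_\lambda,R_\nu]=0$, and for odd $n$ also $[R_\lambda,K]=0$.*

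*Proof.* Let $\Phi_\varepsilon=B^-_{\lambda+\varepsilon}B^+_\lambda$. This is a holomorphic family of local maps with $\Phi_0=\mathrm{id}$. We claim that
$$\frac{d\Phi_\varepsilon}{d\varepsilon}\Big|_{\varepsilon=0}=-\frac{\partial_\beta c(\lambda,\lambda)}{e(\lambda)^2}\,R_\lambda .\tag{5}$$

Write $\dot Q=\partial_\beta Q$, evaluated at $\alpha=\beta=\lambda$. Differentiate the equation of Lemma 4(c), with $\nu=\lambda+\varepsilon$, at $\varepsilon=0$. By (P4), we get
$$e(\lambda)\,(v_i^+-v_i^-)\,\frac{d(\Phi_\varepsilon x)_i}{d\varepsilon}\Big|_{\varepsilon=0}=\dot Q(x_i,v_i^+,v_i^-,x_i).$$

Next differentiate (P2) in $\beta$, at $\alpha=\beta=\lambda$ and $(v,w)=(u,x)$. At that point $Q=Q_v=Q_w=0$ and $Q_{vw}=e(\lambda)$, so
$$-e(\lambda)\,\dot Q(x,u,u,x)=\partial_\beta c(\lambda,\lambda)\,h(x,u;\lambda).$$
By (P1), $\dot Q(x,u,v,x)$ is symmetric in $u,v$, and it is affine in each. It is therefore the polarization of $\dot Q(x,u,u,x)$. This proves (5).

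By Lemma 4, $\Phi_\varepsilon$ preserves $I_\nu$ and commutes with flips and with the maps $B_\nu^\pm$. It also preserves $K$, the sign being fixed by continuity in $\varepsilon$. In particular, the families $\Phi$ belonging to $\lambda$ and to $\nu$ commute. Differentiating these statements and using (5) proves the proposition. ∎

## 4. Independence

### 4.1. A degeneration lemma

**Lemma 6.** *Let $V$ be an irreducible affine variety and $D\ne0$ a regular function on it. Let $\tau(x,\lambda)$ be a finite sum of regular functions of $x$ with coefficients meromorphic in $\lambda$. Let $\Sigma\subset\{D=0\}$ be an irreducible subvariety on which $\tau\not\equiv0$.*

*Suppose that on some open piece of $\Sigma$ there are holomorphic functions $\ell_1,\dots,\ell_d$, with independent differentials, such that $\tau(x,\ell_k(x))=0$. Then the functions $\tau(\cdot,\lambda)^2/D$, at $d+1$ generic values of $\lambda$, are algebraically independent on $V$.*

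*Proof.* Choose values of $\lambda$ such that the corresponding functions $\tau_1,\dots,\tau_N$ form a basis of the span of all $\tau(\cdot,\lambda)$. The point $[\tau_1(x):\dots:\tau_N(x)]$ determines $\tau(x,\cdot)$ up to a factor, and hence determines its discrete zero set. So the $\ell_k$ are locally constant on the fibres of this map on $\Sigma$. The image of $\Sigma$ therefore has dimension at least $d$.

Now consider the closure of the image of $V$ under $[D:\tau_1^2:\dots:\tau_N^2]$. It is irreducible and is not contained in the first coordinate hyperplane. It meets that hyperplane in a set of dimension at least $d$, so its own dimension is at least $d+1$.

Thus some $d+1$ values of $\lambda$ give independent functions. By analyticity, generic values do too. ∎

### 4.2. The equations Q1$^1$, Q2, Q3$^\delta$, Q4, A1$^1$, A2, H2, H3$^1$

We show that $m$ of the functions $I_\lambda$ are independent. Take $V=\mathbb C^n$, and let $\Sigma$ be a component of
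$$h_1=h_3=\dots=h_{2m-1}=0 .$$
It is a product of $m$ plane curves, times the $x_n$-line if $n$ is odd.

At a generic point of $\Sigma$, the matrices $L_{2k-1}$ with $k\le m$ have rank one; they are nonzero because $Q$ is irreducible. The other $L_i$ are invertible. Let $a_k$ and $b_k$ be the kernel and image of $L_{2k-1}$, viewed as points of $\mathbb P^1$. The trace factorizes, and $\tau=0$ exactly when one of the following holds:
$$L_{2k}b_k=a_{k+1}\quad(1\le k<m),\tag{6}$$
$$L_{2m}b_m=a_1\quad(n\text{ even}),\qquad L_{2m}b_m=L_n^{-1}a_1\quad(n\text{ odd}).\tag{7}$$
By Lemma 6, it suffices to check that none of these equations holds identically, and that (6) has solutions $\lambda=\ell_k$ with independent differentials.

**Type Q.** For Q1$^1$, Q2, Q3$^0$, Q3$^1$ and Q4, let $f(\xi)$ be $\xi$, $\xi^2$, $e^{\sqrt{-1}\xi}$, $\sin\xi$ and $\operatorname{sn}\xi$ respectively. Then
$$Q\big(f(\xi),f(\xi+\epsilon\alpha),f(\xi+\epsilon\beta),w;\alpha,\beta\big)=0\qquad\text{for all }\xi,w\text{ and }\epsilon=\pm1.\tag{8}$$

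This standard identity is elementary except for Q4. In that case take $\epsilon=1$. The four terms not containing $w$ cancel by Jacobi's formula
$$\kappa^2\operatorname{sn}a\operatorname{sn}b\operatorname{sn}(a+b)=Z(a)+Z(b)-Z(a+b).$$
Shifting $\xi$ by the imaginary quarter period replaces $\operatorname{sn}$ by $1/(\kappa\operatorname{sn})$. This turns the identity just obtained into the vanishing of the coefficient of $w$. The case $\epsilon=-1$ follows because $Q$ is odd in $(\alpha,\beta)$.

Choose $\Sigma$ to be the component parametrized by $x_{2k-1}=f(\xi_k)$ and $x_{2k}=f(\eta_k)$, where $\eta_k=\xi_k+\gamma_{2k-1}$. By (8) and (P1),
$$a_k=f(\xi_k+\lambda),\qquad b_k=f(\eta_k-\lambda),$$
$$L_{2k}b_k=f(\eta_k-\lambda+\gamma_{2k}),\qquad L_n^{-1}a_1=f(\xi_1+\lambda-\gamma_n).$$
In each of (6) and (7), the two arguments of $f$ are independent affine functions of $(\xi,\lambda)$. So none of these equations holds identically. Equation (6) has the solutions
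$$\ell_k=\tfrac12(\eta_k+\gamma_{2k}-\xi_{k+1}),$$
which have independent differentials.

**Type A.** Replace $f$ by $\sigma^i\circ f$ for the variable $x_i$, and by $\sigma^{i+1}\circ f$ for the points on which $L_i$ acts. The only change is that, for odd $n$, one side of (7) is composed with $\sigma$. The same argument applies.

**H2 and H3$^1$.** With parameters $(\gamma,\lambda)$, we have respectively
$$Q(x,u,-x-\lambda,w)=(x+u+\gamma)(x+\lambda-\gamma-w),$$
$$Q(x,u,-\lambda/x,w)=(xu+\gamma)(\gamma x-\lambda w)/x .$$
Together with (P1), these give the following.

| | $a_k$ | $b_k$ | $L_{2k}b_k$ | $L_n^{-1}a_1$ |
|---|---|---|---|---|
| H2 | $-x_{2k-1}-\lambda$ | $-x_{2k}-\lambda$ | $x_{2k}+\lambda-\gamma_{2k}$ | $x_1+\lambda-\gamma_n$ |
| H3$^1$ | $-\lambda/x_{2k-1}$ | $-\lambda/x_{2k}$ | $\gamma_{2k}x_{2k}/\lambda$ | $\gamma_nx_1/\lambda$ |

None of (6), (7) holds identically. For odd $n$, this uses that $x_{2m}-x_1$, respectively $x_{2m}/x_1$, is nonconstant on $\Sigma$.

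The solutions of (6) are given by $2\ell_k=\gamma_{2k}-x_{2k}-x_{2k+1}$ for H2, and by $\ell_k^2=-\gamma_{2k}x_{2k}x_{2k+1}$ for H3$^1$. Each $\ell_k$ involves the $(k+1)$-st curve, while the earlier ones do not. So their differentials are independent.

### 4.3. The equation H1

We show that $g$ of the $I_\lambda$ are independent. Here
$$L_i=(x_i,1)^{\mathsf T}(1,-x_{i+1})+(\gamma_i-\lambda)E_{12}.$$
Put $d_i=x_{i-1}-x_{i+1}$ and $q_i=1/(d_id_{i+1})$. Expanding the product gives
$$\tau^2=\frac{\hat\tau^2}{q_1\cdots q_n},\qquad \hat\tau=\sum_S\prod_{i\in S}q_i(\gamma_i-\lambda),$$
where $S$ runs over the sets of pairwise non-adjacent edges of the $n$-cycle.

Let $V\subset\mathbb C^n$ be the closure of the image of $x\mapsto q$. Let $\Sigma$ be the coordinate subspace with free coordinates $q_2,q_4,\dots,q_{2g-2}$. We claim that $\Sigma\subset V$.

For odd $n$, the only constraint on the $d_i$ is $\sum d_i=0$. For even $n$, the only constraints are $\sum d_{2k}=\sum d_{2k+1}=0$. Given nonzero values $q_{2k}$, put
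$$d_{2k}=N^k,\qquad d_{2k+1}=N^{-k}/q_{2k}\qquad(1\le k<g).$$
The remaining entries $d_{2g},\dots,d_n,d_1$ can be chosen of exact order $N^g$ while satisfying the constraints. As $N\to\infty$, all the other $q_i$ tend to zero. This proves the claim.

On $\Sigma$ we have $\hat\tau=\prod_{k<g}\big(1+q_{2k}(\gamma_{2k}-\lambda)\big)$. Lemma 6 applies with $d=g-1$.

### 4.4. The polynomial $\Theta$

The symplectic leaves of the cyclic bracket are tori of dimension $2g$. They are the level sets of $\prod y_i$ for odd $n$, and of the pair $\big(\prod y_{2k-1},\prod y_{2k}\big)$ for even $n$. Let $\mathcal N\subset\mathcal Y_1$ be the hypersurface of closed polygons, $\sum z_i=0$.

**Lemma 7.** *(a) $\Theta_1,\dots,\Theta_g$ are independent on every leaf. (b) For $n\ge4$, $\Theta_2,\dots,\Theta_m$ are independent on $\mathcal N$.*

*Proof.* In the expansion of the trace, upper-right and lower-left entries occur equally often. Hence $\deg\Theta\le m$ and $\Theta_0=1+\rho$. For even $n$,
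$$\Theta_m=\prod_{i\text{ odd}}\gamma_{i-1}y_i+\prod_{i\text{ even}}\gamma_{i-1}y_i,\tag{9}$$
which is a Casimir. On $\mathcal N$ we have $\Theta_1=\sum_{i\ne j}\gamma_iz_j/z_i=-\sum\gamma_i$. It therefore suffices to find $g$, respectively $m-1$, independent values of $\Theta(t)$.

We use two limits:
$$Y_i=(1,1)^{\mathsf T}(1,0)\ \text{ at }y_i=0,\qquad Y_i/y_i=(\gamma_{i-1}t,1)^{\mathsf T}(0,1)\ \text{ at }y_i=\infty .$$

(a) Use $y_1,\dots,y_{2g}$ as coordinates on the leaf, and obtain $V$ by allowing the odd ones to vanish. Let
$$\Sigma=\{y_1=y_3=\dots=y_{2g-1}=0\}.$$
Then $1/y_{2g+1}$ is regular on $V$ and vanishes on $\Sigma$. The function $\tau=\Theta/y_{2g+1}$ is regular, and on $\Sigma$ it equals
$$t\,(\gamma_{2g}+\gamma_{2g-1}y_{2g})\prod_{k=1}^{g-1}(1+\gamma_{2k-1}y_{2k}t),$$
multiplied by $1+y_n$ if $n$ is even. Apply Lemma 6 with $D=y_{2g+1}^{-2}$ and $d=g-1$.

(b) Use $y_2,\dots,y_{n-1}$ as coordinates, with $z_1=1$ and $z_i=y_2\cdots y_i$. Put $S=z_1+\dots+z_{n-1}$. Then $y_1=-1/S$ and $1/y_n=-z_{n-1}/S$. Take
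$$V=\{S\ne0\}\subset\mathbb C^{n-2},\qquad \Sigma=\{y_3=y_5=\dots=y_{2m-1}=0\}.$$
On $\Sigma$ we have $y_1(1+y_2)=-1$, so $\tau=\Theta/y_n$ equals
$$\gamma_1y_2t^2\prod_{k=2}^{m-1}(1+\gamma_{2k-1}y_{2k}t),$$
multiplied by $\gamma_{n-1}$ for even $n$, and by $\gamma_{n-1}+\gamma_{n-2}y_{n-1}$ for odd $n$. Apply Lemma 6 with $D=y_n^{-2}$ and $d=m-2$. ∎

### 4.5. The equations Q1$^0$, A1$^0$, H3$^0$

Put $\Lambda(y)=\operatorname{diag}(1,y)$ and
$$A_i=\begin{pmatrix}1&\gamma_it\\1&1\end{pmatrix},\qquad Z_i=\Lambda(z_i)A_i\Lambda(z_i)^{-1}=\begin{pmatrix}1&\gamma_it/z_i\\z_i&1\end{pmatrix}.$$
Let $M_i=Z_i\cdots Z_{i+n-1}\Lambda(\rho)$. This matrix is diagonally conjugate to
$$\Lambda(y_i)A_i\cdots\Lambda(y_{i+n-1})A_{i+n-1}.$$
Since $Y_i=A_{i-1}\Lambda(y_i)$, we have $\operatorname{tr}M_i=\Theta(t)$.

For Q1$^0$, put $p_i=v_i-x_i$ and $t=1/\lambda$. The recursion $v_{i+1}=L_iv_i$ becomes
$$p_{i+1}=\frac{p_i-z_i}{1-\gamma_itp_i/z_i}.\tag{10}$$
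Its matrix is $Z_i^{\mathsf T}$ conjugated by $\Lambda(-1)$. Hence, for data with multiplier $\rho$ and the identification $p_{i+n}=\rho p_i$,
$$I_\lambda=\frac{\Theta(t)^2}{\rho\prod_i(1-\gamma_it)}.\tag{11}$$

Lemma 7 now gives the following counts.

- **Q1$^0$, and A1$^0$ with $n$ even.** These are equivalent under $x_i\mapsto(-1)^ix_i$. By Lemma 7(b), $m-1$ of the $I_\lambda$ are independent. (For $n=3$ this is vacuous.)
- **A1$^0$ with $n$ odd.** The same substitution gives arbitrary antiperiodic data for Q1$^0$. These fill the leaf $\mathcal Y_{-1}$, so $g=m$ of the $I_\lambda$ are independent.
- **H3$^0$.** The substitution
$$z_i=(-1)^i\gamma_ix_ix_{i+1},\qquad p_i=(-1)^i\lambda x_iv_i,\qquad t=\lambda^{-2}$$
gives (10) with $\gamma_i^2$ in place of $\gamma_i$ and with $\rho=(-1)^n$. The ratios $y_i=-\gamma_ix_{i+1}/(\gamma_{i-1}x_{i-1})$ fill a leaf, so $g$ of the $I_\lambda$ are independent.

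## 5. Proof of Theorem A

Lemma 1 gives the rank and invariance of $\omega$. Note that $r=g$ for H1 and H3$^0$.

**Hamiltonian fields.** Set aside, for now, Q1$^0$ and the case of A1$^0$ with even $n$. By §4, the functions $F_k=I_{\lambda_k}$, $k\le r$, are independent for generic $\lambda_k$. Put
$$X_k=2(\mu-\mu^{-1})R_{\lambda_k},$$
with $\mu$ evaluated at $\lambda_k$. This field is symmetric under $v^+\leftrightarrow v^-$, hence rational. Lemma 3 gives $\iota_{X_k}\omega=dF_k$. By Proposition 5, these fields commute, annihilate all $F_l$, and are preserved by solution maps.

**The extra integral.** For Q1$^0$ this construction gives $m-1$ integrals. Let
$$P=\sum\gamma_i/z_i,\qquad U=\sum\partial_{x_i}.$$
Then $\iota_U\omega=-dP$. The function $P$ is preserved by flips, by the upper-right entry of (13) below. Set $F_m=P^2$ and $X_m=-2PU$.

The function $F_m$ is independent of the others, because they are scale invariant and it is not. Translations commute with flips and preserve $I_\lambda$, $R_\lambda$ and $K$. By antisymmetry of $\omega$, the fields $R_\lambda$ and $K$ therefore annihilate $P$. So $F_m$ and $X_m$ have the required properties.

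The same choice works for A1$^0$ with even $n$. There an odd shift of indices changes the signs of both $P$ and $U$, and so preserves $F_m$ and $X_m$.

**Kernel fields.** Any field in $\ker\omega$ annihilates the $F_k$, since $dF_k=\iota_{X_k}\omega$.

For odd $n$, add the field $\sqrt{I_\lambda}\,K$ for one generic $\lambda$. It is rational because the two factors $\sqrt D$ cancel. It is nonzero by §4; for Q1$^0$ use $\Theta_0=2$. It commutes with the other fields by Proposition 5, and is invariant up to sign by Lemma 1.

For even $n$, add the two fields $\sum(\pm1)^i\partial_{x_i}$ for H1, or $\sum(\pm1)^ix_i\partial_{x_i}$ for H3$^0$. They generate independent translations, or scalings, of the even and odd sublattices. These are symmetries of the equation for all parameter values, so they commute with flips and with $\Phi_\varepsilon$. Shifts of indices preserve the two fields up to sign.

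Finally, $X_1,\dots,X_r$ are independent modulo $\ker\omega$, because the $dF_k$ are independent. Thus all $n-r$ fields are independent. ∎

## 6. Proof of Theorem B

**Invariance.** Consider a flip at $j$, and put $q=\gamma_{j-1}/\gamma_j$. The cross-ratio equation says $\tilde y_j=qy_j$, and the sum $z_{j-1}+z_j$ is unchanged. Hence
$$\tilde y_{j-1}=\chi\,y_{j-1},\qquad \tilde y_j=qy_j,\qquad \tilde y_{j+1}=\frac{y_{j+1}}{q\chi},\qquad \chi=\frac{1+y_j}{1+qy_j}.\tag{12}$$
Locally this is the time-one flow of a Hamiltonian depending only on $y_j$, followed by a constant rescaling of coordinates. So it is a Poisson map. Also
$$\tilde Z_{j-1}\tilde Z_j=Z_{j-1}Z_j.\tag{13}$$
Indeed, the diagonal entries agree because $\tilde y_j=qy_j$, and the lower-left entries equal $z_{j-1}+z_j$. The remaining entries agree because the determinants do. Therefore $\Theta$ is invariant.

**Commutativity.** The $r$-matrix argument of [9] could be adapted. Here is a direct proof.

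Write the traceless part of $M_i$ as $\left(\begin{smallmatrix}a_i&b_i\\c_i&-a_i\end{smallmatrix}\right)$. Then $y_i\,\partial\Theta/\partial y_i=(M_i)_{22}=\Theta/2-a_i$. Using primes for evaluation at $t'$, we obtain
$$\{\Theta(t),\Theta(t')\}=\sum_i(a_ia'_{i+1}-a_{i+1}a'_i).$$

Write $\nabla f=f_{i+1}-f_i$ and $\langle f\rangle=(f_i+f_{i+1})/2$. The identity $M_iZ_i=Z_iM_{i+1}$ gives
$$\nabla a=z_i\langle b\rangle-\frac{\gamma_it}{z_i}\langle c\rangle,\qquad \nabla b=\frac{2\gamma_it}{z_i}\langle a\rangle,\qquad \nabla c=-2z_i\langle a\rangle .$$
The $i$-th summand above equals $\langle a\rangle\nabla a'-\langle a'\rangle\nabla a$. Using $\nabla(ff')=\langle f\rangle\nabla f'+\langle f'\rangle\nabla f$, substitution gives
$$(t'-t)\big(\langle a\rangle\nabla a'-\langle a'\rangle\nabla a\big)=\nabla\big((t+t')\,aa'+t'\,bc'+t\,cb'\big).$$
The expression under $\nabla$ on the right is $n$-periodic, because $M_{i+n}=\Lambda(\rho)M_i\Lambda(\rho)^{-1}$. So the sum telescopes to zero.

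**Part (a).** Lemma 7(a) gives $g$ integrals independent on each leaf. For even $n$, the Casimir (9) is nonconstant on $\mathcal Y_\rho$ and gives one more. The total is $m=(n-1)-g$, as required.

**Part (b).** The hypersurface $\mathcal N\subset\mathcal Y_1$ is the zero set of
$$\varphi=\sum_{i=1}^ny_1\cdots y_i=(x_{n+1}-x_1)/z_0 .$$
For $1\le j\le n$ we have $y_j\,\partial\varphi/\partial y_j=(x_{n+1}-x_j)/z_0$. Hence on $\mathcal N$,
$$\{\log y_j,\varphi\}=-(x_{j+1}-x_{j-1})/z_0 .$$
The Möbius flow $\dot x=x^2$ changes $\log y_j$ at the rate $x_{j+1}-x_{j-1}$. So the Hamiltonian field of $\varphi$ is generically nonzero on $\mathcal N$ and is tangent to the fibres of $\mathcal N\dashrightarrow\mathcal M_{0,n}$. These fibres are connected curves, parametrized by the choice of the point at infinity.

We can therefore apply Hamiltonian reduction. Pull two rational functions on $\mathcal M_{0,n}$ back to $\mathcal N$, and extend them to functions $F,G$ on $\mathcal Y_1$. Both commute with $\varphi$ along $\mathcal N$. Hence $\{F,G\}|_{\mathcal N}$ does not depend on the extensions, and by the Jacobi identity it is constant on the fibres.

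This defines a Poisson bracket on $\mathcal M_{0,n}$. It is invariant, since flips are Poisson, preserve $\mathcal N$ and commute with Möbius maps. On each leaf the construction is the symplectic reduction of a hypersurface, so the rank is $2g-2$.

On $\mathcal N$, the polynomial $\Theta$ is Möbius invariant by (11) and $\Theta_0=2$. So $\Theta_2,\dots,\Theta_m$ descend to commuting integrals. They are independent by Lemma 7(b), and their number is $m-1=(n-3)-(g-1)$. ∎

## 7. Proof of Theorem C

We extend the real-structure argument of [9]. Index the zigzag so that its odd vertices are centres, and put
$$\mathcal K=\{\,y:\ |y_i|=1\ \text{ for odd }i,\quad \gamma_i\bar y_i=\gamma_{i-1}y_i\ \text{ for even }i\,\}.$$

**Data of circle patterns lie in $\mathcal K$.** The condition at centres is clear. The two other vertices of a kite are mirror images in the line of centres, so $\tilde y=\bar y$ there. By (12), $\gamma\bar z/z$ takes the same value on the two edges of a kite at such a vertex. It therefore takes the same value on all four lattice edges at that vertex. This is the second condition.

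**Flips preserve $\mathcal K$.** For even $j$, we have $qy_j=\bar y_j$ and hence $|\chi|=1$. For odd $j$, we have $\bar\chi=q\chi$. In both cases (12) gives the conditions defining $\mathcal K$, with $\gamma_{j-1}$ and $\gamma_j$ exchanged.

Thus a generic point of $\mathcal K$ gives a solution whose data on every zigzag lie in the corresponding set $\mathcal K$. Zigzags through a centre make both turns there, and go straight in at least one direction. So all four edges at a centre have equal length, and the solution is a circle pattern.

**Symplectic structure.** By (12), the Casimirs $\rho$ and $C=\prod_{i\text{ odd}}\gamma_{i-1}y_i$ are preserved by flips and by even shifts of indices. Up to constants, $\log y_i$ is imaginary on $\mathcal K$ for odd $i$ and real for even $i$. So each nonempty intersection of $\mathcal K$ with a leaf is an invariant totally real submanifold of real dimension $n-2$. The bracket $\sqrt{-1}\{\,,\}$ is real and nondegenerate on it.

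**Real integrals.** Put $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $A_i^*=\overline{A_i(1/\bar t)}$. Then
$$\Lambda(1/y)=y^{-1}J\Lambda(y)J,\qquad JA_i^*=A_i\Lambda\big((\gamma_it)^{-1}\big),\qquad A_i^*J=(\gamma_it)^{-1}\Lambda(\gamma_it)A_i .$$
Hence on $\mathcal K$, for odd $i$,
$$\Lambda(\bar y_i)A_i^*\Lambda(\bar y_{i+1})A_{i+1}^*=(\gamma_{i+1}y_it)^{-1}\,J\Lambda(y_i)A_i\Lambda(y_{i+1})A_{i+1}J .$$
Multiplying these identities and taking traces gives $\bar\Theta_k=C^{-1}\Theta_{m-k}$.

So on each of our real manifolds, the span of $\Theta_1,\dots,\Theta_{m-1}$ is closed under conjugation and has a basis of real functions. These commute. They are independent by Lemma 7(a), since a nonzero holomorphic Jacobian cannot vanish on an open piece of a totally real submanifold of maximal dimension. ∎

## 8. Proof of Proposition D

Write $x_{i,j}=u_{i-2j}$. The equation becomes the recurrence
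$$Q(u_l,u_{l+1},u_{l-2},u_{l-1};\alpha,\beta)=0 .$$
A solution map with $\mathbf s\notin\mathbb Z\mathbf T$ shifts $l$ by some $k\ne0$. Passing to the inverse if necessary, assume $k>0$. Two independent rational integrals would confine a very general orbit to an algebraic curve. We show that instead the points $(u_{l-1},u_l)$, $l\in k\mathbb N$, are Zariski dense in $\mathbb C^2$.

Put $\alpha=\beta+\varepsilon$ and substitute $\sqrt{-\varepsilon\operatorname{sn}\beta}\;u_l$ for $u_l$. As $\varepsilon\to0$, the recurrence tends to
$$d_l\,(d_{l-1}+d_l+d_{l+1})=1,\qquad d_l=u_l-u_{l-1}.$$
The fixed point $d_l=1/\sqrt3$ is hyperbolic, with eigenvalues $-2\pm\sqrt3$. On its stable manifold there is an orbit with
$$\delta_l:=d_l-1/\sqrt3\sim C_0(\sqrt3-2)^l,\qquad C_0\ne0,\qquad u_l\sim l/\sqrt3 .$$
A nonzero polynomial in $(u_l,\delta_l)$ is nonzero for all large $l$, since its lowest power of $\delta_l$ dominates. So this limiting orbit has the density property.

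Consequently, for each $N$, some maximal minor of the matrix of monomials of degree at most $N$, evaluated along this orbit, is nonzero. That minor involves finitely many iterates, so it stays nonzero for small $\varepsilon\ne0$. It is therefore a nonzero function for Q4, meromorphic in $(\alpha,\beta)$ and rational in the initial data.

For very general parameters and initial data, these countably many minors are all nonzero. This proves density. A Liouville integrable Poisson map of a threefold has at least two independent integrals, so the last assertion follows. ∎
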